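\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem*{thm:main}{Theorem \ref{thm:main}}
\newtheorem*{thm:distance}{Theorem \ref{thm:distance}}
\newtheorem*{coroll:arith}{Corollary \ref{coroll:arith}}
\newtheorem*{coroll:free}{Corollary \ref{coroll:free}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hyp}{\mathbb{H}^2}
\newcommand{\moduli}{\mathcal{M}_g}
\newcommand{\cov}{\mathbf{Cov}_{\Sigma}(g)}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Coarse density of covers of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
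We study how the finite covers of a closed hyperbolic surface $\Sigma$ are spread through moduli space in large genus. We show that every closed hyperbolic surface of genus $g$, with systole bounded below and Euler characteristic divisible by that of $\Sigma$, is $(\log g)^C$-bilipschitz to a cover of $\Sigma$. The covers are therefore $O(\log\log g)$-dense in the thick part of moduli space, whose Teichm\"uller diameter has order $\log g$. This answers a question of Fletcher, Kahn and Markovic up to the factor $\log\log g$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\Sigma$ be a closed, connected, oriented hyperbolic surface of genus $h\geq2$. All of its covers are assembled from copies of one polygon, and we would like to know how much this restricts their shape.

For covers whose fundamental group is free of a fixed rank $k$, an answer was given by Wright \cite{Wri}, building on work of Erlandsson and Souto \cite{ES}. After rescaling, these covers equidistribute towards a measure of full support on the moduli space of metric graphs, and the measure does not depend on $\Sigma$. On a large scale, every shape occurs.

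Here we consider finite covers, for which the topology must be allowed to grow. Let $\moduli$ be the moduli space of closed oriented hyperbolic surfaces of genus $g$, with the Teichm\"uller metric $d_T$, and set
\begin{equation*}
\cov:=\{Y\in\moduli\mid Y\text{ is an unbranched cover of }\Sigma\}\,.
\end{equation*}
There are two evident restrictions on this finite set. It is empty unless $h-1$ divides $g-1$, and its elements have systole at least that of $\Sigma$. Fletcher, Kahn and Markovic \cite{FKM} asked whether every closed surface of large enough injectivity radius lies at bounded distance from a cover of a fixed base surface. The only general upper bound we know of is the diameter of the thick part of $\moduli$, which Rafi and Tao \cite{RT} showed to be of order $\log g$. Our main result improves this exponentially:

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is $C=C(\Sigma,\epsilon)$ with the following property. Let $g\geq3$ be such that $h-1$ divides $g-1$, and let $X\in\moduli$ have systole at least $\epsilon$. Then there is an orientation-preserving $(\log g)^C$-bilipschitz homeomorphism from $X$ to a cover of $\Sigma$.
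\end{theorem}

We stress that the theorem holds for every such $X$, and that $X$ is not replaced by a cover. It determines the distance from any point of moduli space to the set of covers, up to a small error:

\begin{theorem}\label{thm:distance}
There is $C=C(\Sigma)$ such that, whenever $g\geq3$ and $h-1$ divides $g-1$, every $X\in\moduli$ satisfies
\begin{equation*}
\left|\,d_T(X,\cov)-\frac12\log^+\frac{1}{\sys(X)}\,\right|\leq C\log\log g\,.
\end{equation*}
\end{theorem}

We do not obtain the constant bound asked for in \cite{FKM}, and our construction cannot give it. The covers we build contain closed geodesics of bounded length, so they are at distance at least $\frac12\log\log g-O(1)$ from any surface whose systole has order $\log g$.

When $h=2$ the divisibility condition is empty. Choosing an arithmetic base surface gives the following:

\begin{coroll:arith}
Every closed oriented hyperbolic surface of genus $g\geq3$ and systole at least $\epsilon$ is $(\log g)^{C}$-bilipschitz to an arithmetic surface tiled by regular right-angled hexagons, where $C=C(\epsilon)$.
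\end{coroll:arith}

In the setting of \cite{Wri} we obtain a statement in which the rank is free to grow:

\begin{coroll:free}
Let $X$ be an oriented convex cocompact hyperbolic surface whose fundamental group is free of rank $k\geq2$. Suppose that $\sys(X)\geq\epsilon$, and let $b$ be the boundary length of the convex core. Then $X$ is $(\log(k+b+1))^C$-bilipschitz to a cover of $\Sigma$, where $C=C(\Sigma,\epsilon)$.
\end{coroll:free}

\subsection*{A note on other approaches}
The Ehrenpreis conjecture, proved by Kahn and Markovic \cite{KM} and made effective by Luo \cite{Luo}, says that some finite cover of $X$ is almost isometric to a cover of $\Sigma$. Bowen \cite{Bow} proved a related statement for free groups. These constructions may use as many copies of each building block as they need, whereas we have to use each part of $X$ exactly once.

It would also be natural to cut $X$ into small pairs of pants and treat them one at a time. This is ruled out by Guth, Parlier and Young \cite{GPY}, who showed that every pants decomposition of a typical surface has total length at least $g^{7/6-o(1)}$.

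\subsection*{Strategy of the proofs}
Although $X$ need not split into small pieces, it contains about $g/\log^2g$ small handles, evenly distributed. We remove them and keep them in reserve. Their feet can be moved independently at a cost which is a power of $\log g$, so that later they can serve as tubes between points of our choice.

We cut the remaining surface into $2h-2$ nested layers, one for each pair of pants of $\Sigma$, so that each layer receives locally the same share of the topology. After a sparse set of holes has been made, each layer covers its pair of pants. The difficulty is that the covering maps must agree along the long curves between the layers. We arrange this by placing holes alongside these curves, so that the holes carry almost all of the degree.

It remains to glue the holes to each other. We sort them into groups of almost equal total degree and close up each group by adding a few sheets. This uses fewer handles than we have in reserve, and the surplus is spent on further sheets. Adding sheets to repair an approximate cover is also the idea behind the flexible stability theorem of Lazarovich, Levit and Minsky \cite{LLM}, where the error is measured on average.

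\subsection*{Section-by-section summary}
In Section \ref{sec:surgery} we describe operations on surfaces which have small bilipschitz distortion.

In Section \ref{sec:handles} we find the reserve of handles.

In Section \ref{sec:layers} we construct the layers and the resulting partial cover of $\Sigma$.

In Section \ref{sec:closing} we close up the partial cover and prove Theorem \ref{thm:main}.

In Section \ref{sec:consequences} we deduce Theorem \ref{thm:distance} and Corollaries \ref{coroll:arith} and \ref{coroll:free}.

\section{Surgery with controlled distortion}\label{sec:surgery}
The goal of this section is to reduce all the metric estimates we need to topological statements.

Until Section \ref{sec:consequences} we fix $\Sigma$ and $\epsilon$, and constants depend only on them. A quantity is \textbf{moderate} if it is at most $(\log g)^C$ for such a constant $C$. Surfaces are oriented and homeomorphisms preserve orientation.

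A \textbf{complex} is a compact surface, possibly disconnected, glued from finitely many polygons. Its \textbf{size} is the number of triangles in its barycentric subdivision, and we give it the path metric in which these are equilateral of side one. We write $A\approx B$ if there is a homeomorphism $A\to B$ with moderate bilipschitz constant. We will only ever compose a bounded number of such maps.

\begin{lemma}\label{lem:poly}
There is an absolute constant $c$ with the following property. Let $A$ and $B$ be connected complexes of size at most $N$ with non-empty boundary. If $f:A\to B$ is a homeomorphism which is $N$-bilipschitz on each boundary circle, then some $N^c$-bilipschitz homeomorphism $A\to B$ agrees with $f$ on $\partial A$.
\end{lemma}
\begin{proof}
Call a map controlled if its bilipschitz constant is at most an absolute power of $N$. After three barycentric subdivisions we may assume that $A$ and $B$ are simplicial, and that no interior edge joins two boundary vertices.

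Suppose first that $A$ and $B$ are discs. Their $1$-skeleta are $3$-connected plane graphs. By \cite{CK}, such a graph with $n$ vertices has a straight-line drawing on the $n\times n$ grid in which every face, including the outer one, is bounded by a convex polygon. A non-degenerate lattice triangle has area at least $\frac12$, so the drawing defines a controlled map onto a convex polygon. A radial map takes this polygon to the round disc. Homeomorphisms of the circle extend radially, and the lemma follows in this case.

For the general case we use the following theorem of Matou\v{s}ek, Sedgwick, Tancer and Wagner \cite{MSTW}. Take two families of at most $n$ proper arcs in a compact surface, the arcs of each family being disjoint except at their ends. Then some homeomorphism fixing the boundary moves the second family so that it crosses the first $O(n^4)$ times, with an absolute implied constant.

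Identify $A$ with $B$ using $f$, and put the two $1$-skeleta in general position in the interior. Remove little discs around the interior vertices, apply the theorem to the interior edges, and replace the discs. The union of the two $1$-skeleta now defines a complex $R$ of size $N^{O(1)}$ which subdivides both $A$ and $B$. Send each edge of $A$ at constant speed to the corresponding path in $R$, and extend over the triangles using the case of discs. Doing the same for $B$ gives a controlled map $A\to B$ which matches the boundary circles as $f$ does.

It remains to correct the boundary values. By what we have just shown, $B$ has a controlled map to the complex obtained by attaching a flat annulus of height one to each of its boundary circles. A controlled homeomorphism of a circle is joined to the identity across such an annulus by linear interpolation. Hence every controlled homeomorphism of $\partial B$ preserving each circle has a controlled extension to $B$.
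\end{proof}

\begin{coroll}\label{coroll:blocks}
Let $A$ and $B$ be closed connected complexes. Suppose that a homeomorphism $A\to B$ takes a non-empty union of edges of $A$ onto a union of edges of $B$, and that these cut $A$ and $B$ into pieces of moderate size. Then $A\approx B$.
\end{coroll}
\begin{proof}
Make the homeomorphism have constant speed on each maximal unbranched arc or circle of the first graph, and apply Lemma \ref{lem:poly} to each piece.
\end{proof}

In particular we may subdivide each face of a complex into moderately many cells, and we will do so without comment.

Now let $A$ be a closed connected triangulated surface. A graph drawn in $A$ is \textbf{tame} if it consists of straight segments, moderately many in each triangle. A \textbf{track system} is a tame graph each of whose components, the \textbf{tracks}, meets moderately many triangles. We will work with a bounded number of track systems. Two triangles are \textbf{near} if they are joined by a chain of triangles of bounded length in which consecutive terms meet a common track. Two subsets of $A$ are near if they meet near triangles. Each triangle is near only moderately many others.

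Let $G$ be a complex whose boundary circles have moderate length. Let $\phi$ assign to each of these circles a triangle of $A$, with fibres of moderate cardinality. Remove from each triangle one disc for every circle assigned to it, and glue in $G$. We denote the result by $A[G,\phi]$. By Corollary \ref{coroll:blocks} it is well defined up to $\approx$. When $G$ is a union of one-holed tori of bounded size we say that we have added \textbf{handles} to $A$.

\begin{lemma}\label{lem:move}
If $\phi(x)$ is near $\phi'(x)$ for every boundary circle $x$ of $G$, then $A[G,\phi]\approx A[G,\phi']$.
\end{lemma}
\begin{proof}
Dividing the change into boundedly many steps, we may assume that there is a single track system, and that $\phi(x)$ and $\phi'(x)$ are equal or meet a common track. The tracks have disjoint regular neighbourhoods, each of moderate size in a suitable subdivision. Place the old and the new disc for each moving circle in the neighbourhood of its track. Each neighbourhood is connected, so it has a homeomorphism which fixes its boundary and takes every old disc to the corresponding new one. Now apply Corollary \ref{coroll:blocks}.
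\end{proof}

\begin{lemma}\label{lem:gather}
Suppose that $G$ is obtained from connected complexes $G_r$ of moderate size by gluing some pairs of boundary circles, and that $G_r$ contains $b_r\geq1$ boundary circles of $G$. Suppose that $\phi$ sends these $b_r$ circles near a triangle $t_r$, and that $t_r$ is near $t_{r'}$ whenever $G_r$ is glued to $G_{r'}$. Allot each glued pair to one of the pieces involved, and let $a_r$ be the number allotted to $G_r$. Then, up to $\approx$, the surface $A[G,\phi]$ is obtained from $A$ by adding
\begin{equation*}
\genus(G_r)+b_r-1+a_r
\end{equation*}
handles in $t_r$ for each $r$.
\end{lemma}
\begin{proof}
Insert an annulus between the two circles of each glued pair. Use Lemma \ref{lem:move} to move the $b_r$ circles of $G_r$ to $t_r$. A triangle together with the pieces now attached to it is a connected surface of moderate size, and each piece contributes $\genus(G_r)+b_r-1$ to its genus. By Corollary \ref{coroll:blocks} we may replace it by the triangle with that many handles, and with one hole for each end of an annulus.

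The surface now has the form $A[G',\phi']$, where $G'$ consists of one-holed tori and annuli. Move both ends of each annulus to the triangle of the piece to which it is allotted. There it is one more handle.
\end{proof}

\section{Finding handles}\label{sec:handles}
From now on $X$ is as in Theorem \ref{thm:main}. The thick part of each moduli space is compact, so we may assume that $g$ is large. The goal of this section is to show that every part of $X$ has a small handle of its own. The use of short cycles in graphs to find short homologically independent loops goes back at least to Balacheff, Parlier and Sabourau \cite{BPS}.

We need two results from graph theory. First, for each $c>0$, a graph of bounded valence with $n$ vertices and first Betti number at least $cn$ has a cycle of length $O(\log(n+1))$, with a constant depending on $c$ \cite{BS}.

Second is the confluent flow theorem of \cite{CKL}. Suppose that supplies at the vertices of a finite graph can be routed to $k$ sinks with at most $\kappa$ passing through any vertex, sinks included. Then they can be routed so that all the flow leaving any vertex uses a single edge, with at most $(1+\log k)\kappa$ passing through any vertex.

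\begin{prop}\label{prop:handles}
There is a closed connected simplicial surface $A$, with bounded vertex valences and between $g$ and $O(g)$ triangles, with the following property. Its triangles are partitioned into \textbf{blocks}, each connected in the dual graph and of cardinality $O(\log^2g)$, and adding one handle in each block gives a surface which is $\approx X$.
\end{prop}
\begin{proof}
Take the Delaunay triangulation of a maximal $\frac1{10}\min\{\epsilon,1\}$-separated subset of $X$. Its triangles lie in a compact family. Thus it has bounded valences and $O(g)$ triangles, and $X$ is uniformly bilipschitz to the corresponding complex. For a set $S$ of triangles let $F_S$ be the surface obtained by gluing them along their common edges, and let $b(S)$ be its number of boundary edges.

\begin{claim}
There is $c>0$ such that every non-empty $S$ with $b(S)\leq c|S|$ contains a set $S'$ of $O(\log g)$ triangles for which $F_{S'}$ is connected and has positive genus.
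\end{claim}
\begin{proof}[Proof of Claim]
Let $\gamma$ be the total genus of $F_S$. By Gauss--Bonnet,
\begin{equation*}
2\pi(-2\gamma-b(S))\leq2\pi\chi(F_S)\leq-\operatorname{area}(F_S)+\pi b(S)\,.
\end{equation*}
The areas of the triangles are bounded below, so $\gamma\geq c|S|$ if $c$ is small enough.

In the dual graph of $S$, repeatedly find a simple cycle of length at most $C\log g$ and delete one of its edges. If $C$ is large, the first Betti number is less than $c|S|$ when the process stops. So the cycles found span a subspace of codimension less than $\gamma$ in the homology of the dual graph. The intersection form of $F_S$ has rank $2\gamma$ on this homology, and therefore does not vanish on that subspace. Take two of the cycles with non-zero intersection number, and let $S'$ consist of their triangles.
\end{proof}

Choose a maximal family of disjoint sets $S'$ as in the claim, and let $H$ be their union. Every non-empty $S$ disjoint from $H$ has $b(S)>c|S|$. By the max-flow min-cut theorem we can send one unit from each triangle outside $H$ to $H$, with at most $1/c$ crossing any edge. The confluent flow theorem then partitions the dual graph into trees with $O(\log g)$ vertices, each rooted at a triangle of $H$.

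Enlarge each $S'$ by the trees rooted in it. This partitions the triangles into connected sets $S$ of cardinality $O(\log^2g)$, each containing a simple dual cycle of length $O(\log g)$ which does not separate $F_S$. Subdivide barycentrically twice, cut along these cycles, and cap off the cuts with discs of linear size and bounded valence. Let $A$ be the result. Each $F_S$ has become a block, and is homeomorphic relative to its boundary to that block with one handle added. Corollary \ref{coroll:blocks} finishes the proof.\end{proof}

We fix this surface $A$. Spanning trees of the dual graphs of the blocks form our first track system.

\section{Layers and partial covers}\label{sec:layers}
In this section we show that $A$ immerses in $\Sigma$ after a sparse set of discs has been removed. We begin with a rounding lemma, proved by the method of Beck and Fiala \cite{BF}.

A family $\mathcal F$ of subsets of a finite set $E$ has the \textbf{exchange property} if the following holds. For all $S,S'\in\mathcal F$ and $e\in S\sd S'$ there is $f\in S\sd S'$, different from $e$, such that both $S\sd\{e,f\}$ and $S'\sd\{e,f\}$ belong to $\mathcal F$.

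\begin{lemma}\label{lem:round}
Let $\mathcal F$ have the exchange property, and let $x\in\R^E$ lie in the convex hull of the indicator vectors $1_S$ with $S\in\mathcal F$. Let $B$ be a non-negative matrix whose columns are indexed by $E$ and have sums at most $\kappa$. Then $\|B(1_S-x)\|_\infty\leq2\kappa$ for some $S\in\mathcal F$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the smallest face of the convex hull containing $x$, and let $U$ be the set of coordinates which are not constant on $\Phi$. For $e\in U$ choose vertices $S,S'$ of $\Phi$ which differ at $e$, and take $f$ from the exchange property. Since
\begin{equation*}
1_S+1_{S'}=1_{S\sd\{e,f\}}+1_{S'\sd\{e,f\}}\,,
\end{equation*}
the two new sets also lie on $\Phi$. Thus every coordinate in $U$ is in the support of a vector which is parallel to $\Phi$ and has two non-zero entries. A maximal independent set of such vectors still covers $U$, so $\dim\Phi\geq|U|/2$.

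If $U$ is non-empty, fewer than $|U|/2$ rows of $B$ have sum greater than $2\kappa$ over $U$. So we can move $x$ to a proper face of $\Phi$ without changing the values of these rows. Repeat until a vertex is reached. The value of a row is preserved until its sum over $U$ is at most $2\kappa$, and from then on it changes by at most $2\kappa$ in total.
\end{proof}

\subsection*{Dividing the genus}
Put $m=2h-2$ and $L=\lceil\log g\rceil$. For a set $Q$ of edges of $A$, let $N(Q)$ be a regular neighbourhood of the union of $Q$ and all the vertices, and let $c(Q)=\partial N(Q)$. This multicurve passes once through each corner of each triangle. The four corners adjacent to an edge are joined in pairs, along the edge if it belongs to $Q$ and across it otherwise.

Choose a spanning tree $T$ of $A$, and a spanning tree $T^*$ of the dual graph which does not cross $T$. The curve $c(T)$ is connected. Cut it, at points inside triangles, into consecutive \textbf{intervals} $I_1,\dots,I_r$, each passing through between $L^9$ and $2L^9$ corners. Slightly shortened, these form our second track system. The \textbf{address} of a corner is the index of an interval passing through it. Give each edge the address of one of its four corners.

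\begin{lemma}\label{lem:chain}
Let $Q_0=T$ and let $Q_m$ be the set of edges not crossed by $T^*$. There are sets $Q_0\subset Q_1\subset\dots\subset Q_m$ and numbers $e_1,\dots,e_r$ such that each $c(Q_j)$ is connected, and each $Q_j\setminus Q_{j-1}$ contains $e_i+O(1)$ edges with address $i$, for every $i$.
\end{lemma}
\begin{proof}
The sets $Q$ with $c(Q)$ connected have the exchange property. This is known from the theory of $\Delta$-matroids \cite{Bou,Wen}, and we recall a proof.

Adding or removing an edge merges two components of $c(Q)$ if the two strands at that edge lie on different components, and splits a component in two otherwise. Let $c(S)$ and $c(S')$ be connected and let $e\in S\sd S'$. Then $c(S\sd\{e\})$ and $c(S'\sd\{e\})$ have two components each. Let $u$ and $u'$ be the indicator functions, on the set of corners, of one component of each. For an edge $f$ let $n(f)\in\Z/2$ be the sum of $uu'$ over its four corners. Each corner is counted twice, so $\sum_fn(f)=0$.

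If $f\notin S\sd S'$, the two multicurves pair the corners of $f$ in the same way, and $n(f)=0$. Otherwise the corners form a $2\times2$ array with $u$ constant on rows and $u'$ constant on columns. Then $n(f)=1$ exactly when neither function is constant on the array. As $n(e)=1$, there is another $f\in S\sd S'$ with $n(f)=1$, and switching it reconnects both multicurves.

The curve $c(Q_m)$ is connected because it bounds a neighbourhood of $T^*$. Given $Q_{j-1}$, apply Lemma \ref{lem:round} to the sets $Q$ between $Q_{j-1}$ and $Q_m$ with $c(Q)$ connected, and to the point
\begin{equation*}
x=\frac{m-j}{m-j+1}\,1_{Q_{j-1}}+\frac{1}{m-j+1}\,1_{Q_m}\,.
\end{equation*}
The rows of $B$ count the edges with each address, so $\kappa=1$. The resulting set $Q_j$ takes a fraction $1/(m-j+1)$ of the remaining edges at each address, up to an error of $2$.
\end{proof}

\subsection*{Partial covers}
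Write $\Sigma$ as a union of pairs of pants $P_1,\dots,P_m$, each with an \textbf{inner}, an \textbf{outer} and a \textbf{side} boundary circle. The outer circle of $P_j$ is glued to the inner circle of $P_{j+1}$, with indices modulo $m$. The side circles of $P_{2j-1}$ and $P_{2j}$ are glued together. The resulting curves, the \textbf{cuffs}, are all non-separating.

Three \textbf{seams} cut each $P_j$ into a front and a back hexagon. We match the ends of the seams along the cuffs, with the inner--outer seams continuing each other. This makes $\Sigma$ a complex. A bilipschitz map from this complex to the hyperbolic surface lifts to every cover, so we may forget the hyperbolic metric.

A \textbf{partial cover} is obtained from finite covers of the $P_j$ by gluing some pairs of boundary circles, compatibly with the maps to $\Sigma$. The \textbf{type} of a boundary circle records which of the $3m$ boundary circles of the $P_j$ it covers. We order the three types of each $P_j$ cyclically. Lifts of seams are again called seams, and a \textbf{sheet} is a lift of a front hexagon. A sheet over $P_j$ has one boundary arc of each of the three types, and the degree of a circle is the number of these arcs on it.

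\begin{prop}\label{prop:partial}
There is a partial cover $W$, drawn in $A$ as the complement of disjoint discs called \textbf{holes}, and there are boundedly many further track systems, whose tracks we call \textbf{short}, with the following properties.
\begin{enumerate}
\item The $1$-skeleton of $W$ is tame. The triangles meeting any one hole or hexagon are near each other. Each short track meets at least $L^3/C$ triangles, and each triangle meets $O(1)$ tracks.
\item Each boundary circle is either a \textbf{main circle}, of odd degree $O(L^3)$, or a \textbf{leaf}, of degree one. Each main circle is joined by a seam, its \textbf{port}, to a leaf of the next type. Different main circles use different leaves.
\item Each sheet has an address $i$ and is near $I_i$. Each sheet is either \textbf{ordinary} or \textbf{extra}, and an ordinary sheet meets three main circles. For all $i$ and $j$, among the sheets over $P_j$ with address $i$ there are $e_i+O(1)$ ordinary ones, and at least $3L^6$ which meet three main circles.
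\item For each cuff and each address, equally many sheets on the two sides of the cuff have their arc over it in the interior of $W$.
\item Each main circle and each extra sheet can be charged to a short track or an interval near it, so that a short track receives $O(1)$ charges and an interval $O(L^6)$.
\end{enumerate}
\end{prop}
\begin{proof}
A tree of bounded valence with at least $L^3$ vertices can be divided, by deleting edges, into subtrees with between $L^3$ and $O(L^3)$ vertices. We call this splitting the tree.

\emph{Step 1: layers.} Split $T$ and $T^*$. Remove from $Q_0$ the edges deleted from $T$, and add to $Q_m$ the edges dual to those deleted from $T^*$. Call all these edges exceptional. Choose the neighbourhoods $N(Q_j)$ so that each lies in the interior of the next, and put $c_j=c(Q_j)$.

The components of $N(Q_0)$ and of $A\setminus N(Q_m)$ are discs, which we make into holes. For $1\leq j\leq m$ the \textbf{layer} $Z_j$ is the region with inner boundary $c_{j-1}$ and outer boundary $c_j$. It is connected, because at least one of these multicurves is one of the connected curves $c_1,\dots,c_{m-1}$.

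In each corner of $A$ draw an arc across $Z_j$ from its inner to its outer boundary, and call it a \textbf{wall}. The walls cut $Z_j$ into cells. At an edge of $Q_j\setminus Q_{j-1}$ there is one octagon, bounded by four walls. At any other edge there are two rectangles, each bounded by two walls.

Split a spanning tree of the adjacency graph of the cells, and erase the walls crossed by the subtrees. The cells merge into discs, the \textbf{polygons}. A polygon containing $k$ octagons has $2k+2$ sides which are walls. We call the surviving walls, and these polygons, old.

\emph{Step 2: bridges.} At $3L^6$ corners of each interval, draw one new wall in every layer.

Next, for $1\leq j\leq m-1$ choose an odd number $q_j$ of corners along $c_j$, with consecutive ones between $L^3$ and $3L^3$ corners apart. In each of them draw three parallel arcs crossing both $Z_j$ and $Z_{j+1}$, and count these as new walls in both layers. The middle arc is a \textbf{bridge} and the other two are its \textbf{flanks}. We keep all walls disjoint, with no other wall between a bridge and its flanks.

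In each of the two layers, give a thin collar of $c_j$ coordinates in $\R/q_j\Z\times[0,1]$. We arrange that $c_j$ is at height $0$, the walls are vertical, the bridges are at the integers $n$, and the flanks are at $n\pm\frac14$. Make each rectangle
\begin{equation*}
\left(n+\tfrac15,\,n+\tfrac45\right)\times\left(\tfrac13,\,\tfrac23\right)
\end{equation*}
into a hole, and erase the parts of the walls in it and below it. Its boundary counts as outer in $Z_j$, and as inner in $Z_{j+1}$.

Now only the bridges reach $c_j$. The regions between the walls are still discs, and we continue to call them polygons. Indeed, the only ones which have merged are the two thin rectangles at the ends of each new hole. They are joined below the hole into a polygon bounded by two bridges and two flanks.

\emph{Step 3: the covering map.} The sides of each polygon follow the repeating pattern: wall, outer arc, wall, inner arc. Make one more hole in each polygon, of side type, and join it by disjoint arcs to each of the inner and outer arcs. A polygon with $2d$ walls becomes a $d$-fold cover of $P_j$ cut along its inner--outer seam. These covers fit together along the walls, so $Z_j$ minus its holes covers $P_j$.

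For $1\leq j\leq m-1$ the curve $c_j$ has degree $q_j$ from both sides. From each side, exactly one further seam reaches it between consecutive bridges, and we let these two seams end at the same point. We have obtained a partial cover. We declare its present boundary circles to be the main circles. They have degree $O(L^3)$.

Each wall bounds exactly one sheet. For an old polygon with $k$ octagons, $k+1$ old walls have their sheet on the side facing that polygon. Match the octagons with distinct such sheets. A sheet matched with the octagon of a non-exceptional edge is ordinary and gets the address of that edge. Every other sheet is extra and gets the address of the corner containing its wall.

A sheet meets one of $c_1,\dots,c_{m-1}$ only if its wall is a bridge. So Lemma \ref{lem:chain} and the first walls of Step 2 give (3). The two sheets at a bridge have the same address, which gives (4).

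\emph{Step 4: ports and parity.} Take a seam joining two main circles. We may cut along it and glue in a copy of $P_j$ cut along the same seam. This adds one sheet, raises the degrees of the two circles by one, and creates a leaf of the third type. In the drawing it amounts to doubling the seam and making a hole between the two copies. Call this an insertion. The new sheet is extra, and takes the address of a sheet next to it.

Every main circle meets a hexagon whose wall is not a bridge, and is therefore joined by seams to main circles of both other types. So one insertion for each main circle provides the ports.

The three boundary monodromies of a cover of $P_j$ have product one. Hence the number of its boundary circles of even degree is even. The leaves and the curves $c_1,\dots,c_{m-1}$ have odd degree, so all these circles are main circles.

The graph formed by the main circles of $Z_j$ and the seams between them is connected. To see this, note that it is connected if the adjacent curves among $c_1,\dots,c_{m-1}$ are included as vertices. A path through such a curve can be diverted along the flanks, the thin holes of Step 2 and the side holes of the merged polygons.

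In a spanning tree of this graph, select those edges whose removal leaves an odd number of even circles on each side. One insertion along each selected edge makes every degree odd. In all, the degree of a circle has grown by at most a constant times the number of its seams. This proves (2).

\emph{Step 5: charges.} The short tracks are the subtrees of $T$ and $T^*$, the dual trees of the old polygons, and the slightly shortened arcs of $c_1,\dots,c_{m-1}$ between consecutive bridges. Each hole and each polygon runs along one of them. There are $O(1)$ walls in each triangle and $O(L^3)$ seams in each polygon, so (1) holds.

A subtree of $T$ or $T^*$ pays for its own hole and for the sheet of at most one exceptional edge. The tree of an old polygon pays for one side hole and for the unmatched sheet. Each new wall creates one sheet and at most one more side hole. These are charged to an interval for the first walls of Step 2, and to an adjacent arc of $c_j$ for the bridges and flanks. That arc also pays for the two thin holes beside it. Finally there are at most two insertions for each main circle, namely its port and the edge to its parent in the spanning tree, and they are charged along with it. This proves (5).
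\end{proof}

\section{Closing up the cover}\label{sec:closing}
We now glue the boundary circles of $W$ together. The first step is to sort the main circles into groups.

\begin{lemma}\label{lem:sort}
Each main circle $x$ can be given the address $a(x)$ of one of its sheets so that, for every type $t$ and every $i$, the sum of the degrees of the main circles of type $t$ with $a(x)\leq i$ differs by at most $L^6$ from the number of sheets with address at most $i$ which meet a main circle of type $t$. For $i=r$ the two numbers are equal.
\end{lemma}
\begin{proof}
Fix $t$, and let $E$ be the set of pairs $(x,s)$ where $x$ is a main circle of type $t$ and $s$ is a sheet meeting it. The subsets of $E$ which contain exactly one pair for each $x$ have the exchange property. The vector with entries $1/\deg x$ lies in their convex hull.

For each dyadic interval $J$ of addresses take a row whose entry at $(x,s)$ is $\deg x$ if the address of $s$ is in $J$, and zero otherwise. The column sums are $O(L^4)$. An initial interval of addresses is a disjoint union of $O(L)$ dyadic ones, so Lemma \ref{lem:round} gives an error $O(L^5)$. The last statement holds for any choice.
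\end{proof}

Let $d_t(i)$ be the total degree of the main circles of type $t$ with address $i$. Let $s_i$ be $L^6$ plus the number of main circles and extra sheets with address $i$. By Lemma \ref{lem:sort} and Proposition \ref{prop:partial}(3),
\begin{equation}\label{eq:degrees}
d_t(i)>0\quad\text{and}\quad d_t(i)=e_i+O(s_i)\,.
\end{equation}
Everything with address $i$ is near $I_i$, so these numbers are moderate.

\begin{prop}\label{prop:close}
There is a closed connected cover $Y_0$ of $\Sigma$ which, up to $\approx$, is obtained by adding handles to $A$. The handles can be charged to tracks near them, with $O(1)$ charged to each short track and $O(L^6)$ to each interval.

Moreover, for any moderate integers $k_i\geq0$, adding $k_i(h-1)$ further handles near each $I_i$ again gives a surface which is $\approx$ a cover of $\Sigma$.
\end{prop}
\begin{proof}
We carry out the first three steps separately for each address $i$.

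\emph{Step 1: merging.} Let $D_i$ be the least odd integer exceeding $\max_td_t(i)+10L^6$. Fix a type $t$, belonging to $P_j$, and take $D_i-d_t(i)$ new copies of $P_j$, each with address $i$. By (\ref{eq:degrees}) their number is $O(s_i)$. In each copy, regard the seam from the circle of type $t$ to the circle of the next type as a port.

Together with the main circles of type $t$ and address $i$, we now have $p=O(s_i)$ circles of type $t$, each with a port. Their degrees are odd and sum to $D_i$, so $p$ is odd. Cut along the $p$ ports and reglue them cyclically. The $p$ circles merge into one of degree $D_i$, and the circles at the other ends of the ports merge into one of degree $p$.

Having done this for every type, glue together the two merged circles of degree $D_i$ over each cuff.

\emph{Step 2: restoring the leaves.} Consider one of the circles of degree $p$, and cut $\Sigma$ along the cuff below it. The result has two boundary circles and genus $h-1\geq1$. As $p$ is odd, a $p$-cycle $z$ is conjugate to $z^2$, so $z=z^2z^{-1}$ is a commutator in the symmetric group. Hence the cut surface has a connected cover of degree $p$ with a single circle over one boundary component and $p$ circles over the other.

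Glue this cover to our circle. The effect is to replace it by $p$ circles of degree one and of the same type. We give them the addresses of the sheets at the $p$ circles which were merged.

Every remaining boundary circle now has degree one. Those not produced in this step get the address of their sheet. The third circles of the copies from Step 1 provide at least $10L^6$ boundary circles of each type with address $i$.

\emph{Step 3: equalising the layers.} Let $n_j(i)$ be the number of sheets over $P_j$ with address $i$, counting those of $W$ and of Step 1. Put
\begin{equation*}
u_j=\max_{j'}n_{j'}(i)-n_j(i)\,,\qquad u=1+\max_ju_j\,.
\end{equation*}
Then $u=O(s_i)$. Glue $um$ pairs of pants in a row along their inner and outer circles, running $u$ times through $P_1,\dots,P_m$. For each $j$ attach $u_j$ more copies of $P_j$, by their side circles, to side circles of the row. Attach the first inner circle of the row to a boundary circle of one of the copies from Step 1. All the new sheets and circles get address $i$.

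The number of sheets over $P_j$ with address $i$ is now independent of $j$. Here and below we ignore the sheets added in Step 2.

\emph{Step 4: matching.} Fix a type $t$ belonging to $P_j$, and consider the sheets over $P_j$ with address at most $i$. Their arcs of type $t$ fall into three classes.
\begin{itemize}
\item Some lie on the merged circles of degrees $D_1,\dots,D_r$. By Lemma \ref{lem:sort} their number is within $L^6$ of $D_1+\dots+D_i$, with no error when $i=r$.
\item Some were already glued in $W$, or were glued in Step 3. By Proposition \ref{prop:partial}(4) their number is the same for the two types over a cuff.
\item The others correspond bijectively to the remaining boundary circles of type $t$ with address at most $i$.
\end{itemize}
So for the two types over a cuff, the numbers of boundary circles with address at most $i$ differ by at most $2L^6$, and the totals agree. List the circles of each type by address, and glue the two lists in order. Each address occurs at least $9L^6$ times in each list, so the addresses of glued circles differ by at most one.

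We have built a closed cover $Y_0$. It is connected, because $W$ cut along its ports is connected and everything else was attached to it.

\emph{Step 5: counting handles.} Cutting $W$ along a port joins a main hole to the hole of its leaf. So the cut surface is still the complement of disjoint discs in $A$. Let $G\subset Y_0$ consist of a collar of its boundary together with everything added in Steps 1--3. By Proposition \ref{prop:partial}(1) and Corollary \ref{coroll:blocks} we have $Y_0\approx A[G,\phi]$, where $\phi$ sends each boundary circle of $G$ to a triangle meeting the corresponding disc.

Cut $G$ along the circles glued in Step 4. The pieces are of two kinds. There is an annulus for each leaf of $W$ which is not at the end of a port. For each cuff and each address $i$ there is a connected piece containing the circle of degree $D_i$ glued in Step 1.

A piece of the second kind has moderate size. By (\ref{eq:degrees}) it contains at least one boundary circle of $G$, and all of these are near $I_i$. Its Euler characteristic is $O(s_i)$ in absolute value. Indeed, collars and gluings along whole circles contribute nothing, and there are $O(s_i)$ ports and $O(s_i)$ added pairs of pants.

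A circle glued in Step 4 has the address of an interval near its piece, so pieces glued to each other are near. Lemma \ref{lem:gather} therefore applies. It gives at most one handle at each leaf and $O(s_i)$ handles near each $I_i$. By the definition of $s_i$ and Proposition \ref{prop:partial}(5), they can be charged as stated.

For the last statement, choose for each $i$ a circle glued in Step 4 which belongs to a piece of the second kind with address $i$. It has degree one over some cuff. Insert there, in series, $k_i$ copies of $\Sigma$ cut along that cuff. The result is a connected cover. In Lemma \ref{lem:gather} the genus of one piece has grown by $k_i(h-1)$, and nothing else has changed.
\end{proof}

We can now prove the main theorem:

\begin{thm:main}
For every $\epsilon>0$ there is $C=C(\Sigma,\epsilon)$ with the following property. Let $g\geq3$ be such that $h-1$ divides $g-1$, and let $X\in\moduli$ have systole at least $\epsilon$. Then there is an orientation-preserving $(\log g)^C$-bilipschitz homeomorphism from $X$ to a cover of $\Sigma$.
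\end{thm:main}
\begin{proof}
By Propositions \ref{prop:handles} and \ref{prop:close}, both $X$ and $Y_0$ are obtained up to $\approx$ by adding handles to $A$. For $X$ there is one handle in each block. We will match the handles of $Y_0$ with distinct blocks near them.

Take the charges of Proposition \ref{prop:close}, and add $h$ spare charges to each interval. Spread each charge evenly over the triangles met by its track. A short track meets at least $L^3/C$ triangles, an interval meets at least $L^9/3$, and each triangle meets $O(1)$ tracks. So each triangle receives $O(L^{-3})$. A block has $O(L^2)$ triangles, and therefore receives less than one when $g$ is large. By Hall's marriage theorem we can assign distinct blocks to the charges, each block meeting the corresponding track.

Call a block surplus if it has not been assigned to a handle of $Y_0$. The number of surplus blocks is $g-\genus(Y_0)$. This is divisible by $h-1$, since both $g-1$ and $\genus(Y_0)-1$ are.

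Give each surplus block the address of an interval which meets it. Using the spare charges we can do this so that every address occurs at least $h$ times. List the surplus blocks by address, and divide the list into consecutive groups of $h-1$. The addresses in a group differ by at most one. Let $k_i$ be the number of groups whose first address is $i$. It is moderate.

Let $Y$ be the cover given by the last statement of Proposition \ref{prop:close} for these $k_i$. Its handles are in bijection with those of $X$, and corresponding handles are near. Lemma \ref{lem:move} gives $X\approx Y$.
\end{proof}

\section{Consequences}\label{sec:consequences}
In this section we apply Theorem \ref{thm:main} to surfaces with short geodesics, to arithmetic surfaces and to covers of infinite degree.

\subsection*{Distance to the set of covers}
Recall that $d_T(X,Y)$ is half the logarithm of the least dilatation of a quasiconformal homeomorphism $X\to Y$.

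\begin{thm:distance}
There is $C=C(\Sigma)$ such that, whenever $g\geq3$ and $h-1$ divides $g-1$, every $X\in\moduli$ satisfies
\begin{equation*}
\left|\,d_T(X,\cov)-\frac12\log^+\frac{1}{\sys(X)}\,\right|\leq C\log\log g\,.
\end{equation*}
\end{thm:distance}
\begin{proof}
A $K$-quasiconformal map changes the lengths of closed geodesics by a factor of at most $K$ \cite{Wol}. Every cover has systole at least $\sys(\Sigma)$, and the lower bound on the distance follows.

For the upper bound fix a small absolute constant $\epsilon$. By the collar theorem \cite{Bus}, the primitive closed geodesics of lengths $l<\epsilon$ have disjoint collars with metric
\begin{equation*}
dt^2+\left(e^{-t}+\tfrac14l^2e^{t}\right)^2d\theta^2\,,\qquad\theta\in\R/\Z,\quad0\leq t\leq2\log(2/l)\,.
\end{equation*}
Replace each collar by the one with $l=\epsilon$, interpolating between the two metrics on an interval of length one at each end. The new metric has curvature $-1+O(\epsilon^2)$ and systole at least $\epsilon/2$. By the maximum principle it is $2$-bilipschitz to the hyperbolic metric $X'$ in its conformal class, so $\sys(X')\geq\epsilon/4$.

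The old collars have modulus of order $1/l$, and the new ones have modulus of order $1/\epsilon$. An affine stretch in conformal coordinates on each collar therefore gives
\begin{equation*}
d_T(X,X')\leq\frac12\log^+\frac1{\sys(X)}+O(1)\,.
\end{equation*}
Now apply Theorem \ref{thm:main} to $X'$, and recall that a $K$-bilipschitz map is $K^2$-quasiconformal.
\end{proof}

\subsection*{Arithmetic surfaces}
Four regular right-angled hexagons can be glued, with four corners at each vertex, into a surface of genus two. Its fundamental group is commensurable with the $(2,4,6)$ triangle group, which is arithmetic \cite{Tak}. Taking this surface as $\Sigma$ in Theorem \ref{thm:main} gives:

\begin{coroll}\label{coroll:arith}
Every closed oriented hyperbolic surface of genus $g\geq3$ and systole at least $\epsilon$ is $(\log g)^{C}$-bilipschitz to an arithmetic surface tiled by regular right-angled hexagons, where $C=C(\epsilon)$. \qed
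\end{coroll}

\subsection*{Covers with free fundamental group}
Finally we return to the covers considered in \cite{Wri}.

\begin{coroll}\label{coroll:free}
Let $X$ be an oriented convex cocompact hyperbolic surface whose fundamental group is free of rank $k\geq2$. Suppose that $\sys(X)\geq\epsilon$, and let $b$ be the boundary length of the convex core. Then $X$ is $(\log(k+b+1))^C$-bilipschitz to a cover of $\Sigma$, where $C=C(\Sigma,\epsilon)$.
\end{coroll}
\begin{proof}
For a boundary geodesic of the core, of length $l$, put $q=\lceil l\rceil+1$. Take the quadrilateral with three right angles and one angle $\pi/4$ which has a side of length $l/4q$ between two right angles. Attach $4q$ copies along the geodesic, consecutive copies being mirror images. These quadrilaterals lie in a compact family depending only on $\epsilon$. We obtain a convex subsurface $R\subset X$ of area $O(k+b)$, each boundary component of which is a right-angled polygon with an even number of sides.

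Double $R$ along alternate sides, and double the result along its boundary. A closed geodesic of this closed surface projects to a closed billiard path in $R$. If the path misses $\partial R$ then it has length at least $\epsilon$. Otherwise its length is also bounded below, because it cannot stay in a small half-disc or quarter-disc.

The curves used in the second doubling are non-separating, as there are at least two of them, and they miss the core. Pass to the cyclic cover $\hat X$ of degree $h-1$ dual to one of them. Then $\hat X$ has genus $O(k+b)$, its systole is bounded below, and $\chi(\Sigma)$ divides $\chi(\hat X)$. The core lifts to $\hat X$, so $X$ covers $\hat X$. Theorem \ref{thm:main} gives a bilipschitz map from $\hat X$ to a cover of $\Sigma$, and we lift it to $X$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BPS} F. Balacheff, H. Parlier and S. Sabourau, \emph{Short loop decompositions of surfaces and the geometry of Jacobians}, Geom. Funct. Anal. 22 (2012).
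\bibitem{BF} J. Beck and T. Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math. 3 (1981).
\bibitem{BS} B. Bollob\'as and E. Szemer\'edi, \emph{Girth of sparse graphs}, J. Graph Theory 39 (2002).
\bibitem{Bou} A. Bouchet, \emph{Maps and $\Delta$-matroids}, Discrete Math. 78 (1989).
\bibitem{Bow} L. Bowen, \emph{Free groups in lattices}, Geom. Topol. 13 (2009).
\bibitem{Bus} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.
\bibitem{CKL} J. Chen, R. Kleinberg, L. Lov\'asz, R. Rajaraman, R. Sundaram and A. Vetta, \emph{(Almost) tight bounds and existence theorems for single-commodity confluent flows}, J. ACM 54 (2007).
\bibitem{CK} M. Chrobak and G. Kant, \emph{Convex grid drawings of $3$-connected planar graphs}, Internat. J. Comput. Geom. Appl. 7 (1997).
\bibitem{ES} V. Erlandsson and J. Souto, \emph{Counting geodesics of given commutator length}, arXiv:2304.10274.
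\bibitem{FKM} A. Fletcher, J. Kahn and V. Markovic, \emph{The moduli space of Riemann surfaces of large genus}, Geom. Funct. Anal. 23 (2013).
\bibitem{GPY} L. Guth, H. Parlier and R. Young, \emph{Pants decompositions of random surfaces}, Geom. Funct. Anal. 21 (2011).
\bibitem{KM} J. Kahn and V. Markovic, \emph{The good pants homology and the Ehrenpreis conjecture}, Ann. of Math. 182 (2015).
\bibitem{LLM} N. Lazarovich, A. Levit and Y. Minsky, \emph{Surface groups are flexibly stable}, arXiv:1901.07182.
\bibitem{Luo} Q. Luo, \emph{The effective Ehrenpreis conjecture}, arXiv:2601.02710.
\bibitem{MSTW} J. Matou\v{s}ek, E. Sedgwick, M. Tancer and U. Wagner, \emph{Untangling two systems of noncrossing curves}, Israel J. Math. 212 (2016).
\bibitem{RT} K. Rafi and J. Tao, \emph{The diameter of the thick part of moduli space and simultaneous Whitehead moves}, Duke Math. J. 162 (2013).
\bibitem{Tak} K. Takeuchi, \emph{Arithmetic triangle groups}, J. Math. Soc. Japan 29 (1977).
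\bibitem{Wen} W. Wenzel, \emph{$\Delta$-matroids with the strong exchange conditions}, Appl. Math. Lett. 6 (1993).
\bibitem{Wol} S. Wolpert, \emph{The length spectra as moduli for compact Riemann surfaces}, Ann. of Math. 109 (1979).
\bibitem{Wri} S. Wright, \emph{Random covers of surfaces}, arXiv:2511.22731.
\end{thebibliography}

\end{document}
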